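# The collapse transition of the partially directed walk: the free energy to all orders and a uniform crossover formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Pétrélis proved that the excess free energy of the interacting partially directed self-avoiding walk vanishes like $(\beta_c-\beta)^{3/2}$. We prove a complete, termwise differentiable expansion in powers of $(\beta_c-\beta)^{1/2}$ and compute its first four terms. We also prove a single asymptotic formula for the partition function of length $L$, with relative error $O(L^{-1/3})$ uniformly on a fixed interval around $\beta_c$. It joins the exponential, polynomial and stretched-exponential asymptotics known at fixed temperature.

## 1. Introduction

### 1.1 The model

A configuration of length $L$ is a sequence of vertical stretches $l\in\mathbb Z^N$, $N\ge1$, with $N+\sum|l_i|=L$. With $l_0=l_{N+1}=0$, its number of self-touchings is [NP, Section 2]
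$$m(l)=\sum_{i=1}^N|l_i|-\frac12\sum_{i=0}^N|l_i+l_{i+1}|.$$
Fix $y>0$ and set
$$Z_L(\beta)=e^{-\beta L}\sum_l y^Ne^{\beta m(l)},\qquad f(\beta)=\lim_{L\to\infty}\frac1L\log Z_L(\beta).$$
The limit exists by supermultiplicativity. The uniform and non-uniform models of [NP] correspond to $y=1$ and $y=2/3$, and $f$ is their excess free energy. Put
$$\mu=2\cosh(\beta/2)-2,\qquad \nu=2\sinh(\beta/2),\qquad \tau=-\log\big(ye^{-\beta}\coth(\beta/4)\big).$$
Then $\tau'(\beta)=1+1/\nu>0$, and $\beta_c$ is the zero of $\tau$. We write $\mu_c=\mu(\beta_c)$ and $\kappa_1=\mu_c^{1/3}\tau'(\beta_c)$. The first zero of $\mathrm{Ai}'$ is denoted $-\omega=-1.01879\ldots$

### 1.2 Previous results

**Free energy.** Nguyen and Pétrélis [NP] proved $f(\beta_c-\varepsilon)\asymp\varepsilon^{3/2}$. Carmona, Nguyen and Pétrélis [CNP, Theorem B] sharpened this to $f(\beta_c-\varepsilon)\sim(\kappa_1\varepsilon/\omega)^{3/2}$.

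**Partition function at fixed $\beta$.** Carmona and Pétrélis [CP, Theorem 2.1] proved that $Z_L\sim R(\beta)e^{fL}$ for $\beta<\beta_c$, and that $Z_L(\beta_c)\sim cL^{-2/3}$. Legrand and Pétrélis [LP] proved $Z_L\sim K_\beta L^{-3/4}e^{-\sigma(\beta)\sqrt L}$ for $\beta>\beta_c$.

**Generating function and scaling forms.** The generating function was found in [BGW], and its tricritical scaling was studied in [OPB]. Building on Prellberg [P], Owczarek and Prellberg [OP] gave its leading uniform Airy approximation for real fugacity. The accuracy stated there suffices to determine the $\varepsilon^2$ term of $f$, but not the later ones.

Brak and Owczarek [BO] showed how a tricritical scaling form leads to an entire finite-size scaling function of $(\beta-\beta_c)L^{2/3}$; see also [HP] for Dyck paths. The function $\Psi$ below is obtained in that way, and we do not claim its form as new.

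### 1.3 New results

**Theorem 1 (all orders).** There are real numbers $\gamma_0,\gamma_1,\dots$ such that, for every $J$, as $\varepsilon\downarrow0$,
$$f(\beta_c-\varepsilon)=\sum_{j=0}^{J-1}\gamma_j\,\varepsilon^{(3+j)/2}+O\big(\varepsilon^{(3+J)/2}\big).$$
The expansion may be differentiated termwise any number of times. Its first four terms follow from
$$f(\beta)=\sqrt\mu\,T^3\left[1-\frac{3\sqrt\mu}{2\omega}T+\Big(\frac{21\mu}{8\omega^2}+\frac{3\chi}{2\omega}\Big)T^2-\Big(\frac{5\mu^{3/2}}{\omega^3}+\frac{6\chi\sqrt\mu}{\omega^2}\Big)T^3+O(T^4)\right],\tag{1.1}$$
where $\mu=\mu(\beta)$ and
$$T=\sqrt{-\tau(\beta)/\omega},\qquad \chi=\frac{\mu+1}{10\,\omega}+\frac{(\mu+6)\,\omega^2}{60}.$$

In particular there are no logarithmic corrections. We have $\gamma_0=(\kappa_1/\omega)^{3/2}$ and $\gamma_1=-3\mu_c\tau'(\beta_c)^2/(2\omega^3)$, and the specific heat satisfies
$$f''(\beta_c-\varepsilon)=\tfrac34\gamma_0\,\varepsilon^{-1/2}+2\gamma_1+O(\varepsilon^{1/2}).$$

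For the finite-size result, define
$$F(z)=-\frac{\mathrm{Ai}(z)}{\mathrm{Ai}'(z)}=\sum_{j\ge0}F_jz^j,\qquad \Psi(k)=\sum_{j\ge0}\frac{F_j\,k^j}{\Gamma\big((2j+1)/3\big)}.$$
For $t\ge0$, define the following functions, which also depend on $\beta$:
$$p_*(t)=\operatorname{arccosh}\Big(1+\frac\mu2(1-e^{-t})\Big),\qquad \zeta(t)=\Big(\frac32\int_0^tp_*\Big)^{2/3},\qquad \Lambda(t)=\frac{\nu\sqrt{\zeta(t)}}{2\sinh p_*(t)}.\tag{1.2}$$
Here $\Lambda(0)=\nu\mu^{-1/3}/2$ by continuity. Finally set
$$(\kappa,A)=\begin{cases}\big(\zeta(\tau),\ \Lambda(\tau)e^{2p_*(\tau)}\big),&\beta\ge\beta_c,\\[1mm] \big(-\omega f^{2/3},\ \tfrac23\omega^2Rf^{-2/3}\big),&\beta<\beta_c,\end{cases}$$
where $R=\lim_LZ_Le^{-fL}$.

**Theorem 2 (uniform crossover).** There are $\varepsilon_0>0$ and $C<\infty$ such that, for all $L\ge1$ and all real $\beta$ with $|\beta-\beta_c|\le\varepsilon_0$,
$$\left|\frac{Z_L(\beta)}{A(\beta)\,L^{-2/3}\,\Psi\big(\kappa(\beta)L^{2/3}\big)}-1\right|\le CL^{-1/3}.$$
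The functions $A$ and $\kappa$ are continuous. With $A_c=\mu_c^{-1/3}\sinh(\beta_c/2)$, they satisfy
$$A=A_c+O(|\beta-\beta_c|^{1/2}),\qquad \kappa=\kappa_1(\beta-\beta_c)+O(|\beta-\beta_c|^{3/2}).\tag{1.3}$$

The argument of $\Psi$ need not be bounded, so Theorem 2 gives an equivalent of $Z_L(\beta_L)$ along every sequence $\beta_L\to\beta_c$. For example, suppose $\beta\le\beta_c+\varepsilon_0$ and $(\beta-\beta_c)L^{2/3}\to+\infty$ at any rate. Then Lemma 8 below gives
$$Z_L(\beta)\sim\frac{\sinh(\beta/2)\,e^{2p_*(\tau)}}{\sinh p_*(\tau)}\sqrt{\frac{\sigma}{2\pi}}\;L^{-3/4}e^{-\sigma\sqrt L},\qquad \sigma^2=8\int_0^\tau p_* .$$
Thus the asymptotics of [LP] remain valid up to the edge of the critical window.

Theorems 1 and 2 are the main results. The proof also gives a quantitative scaling form at complex temperature.

**Theorem 3.** Uniformly for $k$ in compact subsets of $\mathbb C$,
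$$L^{2/3}Z_L\big(\beta_c+k\kappa_1^{-1}L^{-2/3}\big)=A_c\Psi(k)+O(L^{-1/3}).$$
In the variable $k$, the zeros of $Z_L$ converge locally, with multiplicity, to those of $\Psi$. The function $\Psi$ has infinitely many zeros, none of them real.

We do not decide whether the series in Theorem 1 converges, and we do not make $\varepsilon_0$ explicit.

**Method.** In the collapsed phase $Z_L$ is smaller than every power of $L$, so approximations of the generating function with polynomial errors cannot give Theorem 2. We construct an approximation with exponentially small error that continues analytically outside the disc of convergence. Its exponentially small jump across a cut is then computed from a Wronskian.

**Conventions.** From now on $\beta$ lies in a small complex neighbourhood of $\beta_c$, on which $\tau$ is a coordinate. The constants $c,C>0$ may change from line to line. Standard facts about Airy functions are taken from [DLMF, Chapter 9].

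## 2. Resolvent bounds

Let $G(h)=1+\sum_{L\ge1}Z_Le^{-hL}$. On $\ell^2(\mathbb Z)$, let $\mathsf J$ have kernel $e^{-\beta|n-n'|/2}$, and let $\mathsf V$ be multiplication by $ye^{-\beta-h(|n|+1)}$. The substitution $l_i\mapsto(-1)^{i-1}l_i$ of [NP] gives, for large $\operatorname{Re}h$,
$$G=\sum_{N\ge0}\big[\mathsf J(\mathsf V\mathsf J)^N\big](0,0)=(\mathsf J^{-1}-\mathsf V)^{-1}(0,0).$$
Write $\Delta\varphi_n=\varphi_{n+1}+\varphi_{n-1}-2\varphi_n$. Direct computation gives $\mathsf J=\nu(-\Delta+\mu)^{-1}$ and $\nu ye^{-\beta}=\mu e^{-\tau}$. Hence $G=\nu H^{-1}(0,0)$, where
$$H=-\Delta+W,\qquad W_n=\mu\big(1-e^{-\tau-h(|n|+1)}\big).$$
Let $H_I$ be the restriction of $H$ to an interval $I$, with zero boundary values. For $1\le M\le\infty$, put
$$D_M=2+W_0-2H_{[1,M]}^{-1}(1,1),\qquad D=D_\infty.$$
By the Schur complement formula, $H_{[-M,M]}^{-1}(0,0)=1/D_M$ when both inverses exist. In particular
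$$G=\nu/D\tag{2.1}$$
for large $\operatorname{Re}h$. We use (2.1) to continue $G$ meromorphically.

**Lemma 4.** Let $\rho>0$ be small and $\operatorname{Re}h\ge\rho$. Suppose that either $\beta\ge\beta_c$ is real, or $|\mu^{1/3}\tau|\le1.1\,\rho^{2/3}$. Then $\|H_{[1,\infty)}^{-1}\|\le C\rho^{-2/3}$. If $\beta$ and $h$ are real, $H_{[1,\infty)}$ is positive definite.

*Proof.* Put $\tau_-=0$ in the first case and $\tau_-=|\tau|$ in the second. Since $|\mu|-\operatorname{Re}\mu=O(\tau_-^2)$,
$$|2+W_n|\ge2+U_n,\qquad U_n=|\mu|(1-e^{\tau_--\rho n})-C\tau_-^2.$$
Apply the discrete Hardy inequality $\sum_{n\ge0}(x_{n+1}-x_n)^2\ge\sum_{n\ge1}x_n^2/(4n^2)$, valid when $x_0=0$, to $x=|\varphi|$. This gives
$$\|\varphi\|\,\|H_{[1,\infty)}\varphi\|\ge\sum|2+W_n||\varphi_n|^2-2\sum|\varphi_n\varphi_{n+1}|\ge\sum\Big(\frac1{4n^2}+U_n\Big)|\varphi_n|^2.$$
For $n\ge\rho^{-1/2}$ we have $U_n\ge c\rho^{1/2}$. For smaller $n$ we have
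$$U_n\ge|\mu|\rho n-1.1|\mu\rho|^{2/3}-C\rho,$$
while
$$\frac1{4n^2}+|\mu|\rho n\ge3\cdot2^{-4/3}|\mu\rho|^{2/3}>1.19\,|\mu\rho|^{2/3}.$$
So the operator is bounded below by $c\rho^{2/3}$, and the same argument applies to its adjoint. For real parameters $W_n\ge U_n$, which gives positivity. ∎

The next lemma uses the oscillation of $W$, and allows $\operatorname{Re}h<0$ when $M$ is finite.

**Lemma 5.** There is $c_1>0$ with the following property. Let $\theta=\operatorname{Im}h$ satisfy $0<|\theta|\le\pi$, and suppose that
$$|\operatorname{Im}\tau|\le c_1|\theta|,\qquad \operatorname{Re}\tau+(n+1)\operatorname{Re}h\ge-c_1|\theta|\quad(0\le n\le M).\tag{2.2}$$
Then $\|H_I^{-1}\|\le C/|\theta|$ for $I=[1,M]$ and $I=[-M,M]$. If (2.2) holds with $M=\infty$, then for every finite $M\ge2\pi/|\theta|$,
$$|1/D-1/D_M|\le C\theta^{-2}e^{-cM}.$$

*Proof.* Put
$$v_n=1-\cos(\theta(|n|+1)),\qquad \mathcal E(\varphi)=\sum|\varphi_{n+1}-\varphi_n|^2+\sum v_n|\varphi_n|^2.$$
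We first show that
$$\mathcal E(\varphi)\ge c|\theta|\,\|\varphi\|^2.\tag{2.3}$$
Let $j=\lceil|\theta|^{-1/2}\rceil$, and cut each of $\{n\ge0\}$ and $\{n<0\}$ into blocks of $2j$ sites. Within a block $B$, the phases at $n$ and $n+j$ differ by $j|\theta|\in[|\theta|^{1/2},\pi]$. Hence at least $j$ sites of $B$ satisfy $v_n\ge c|\theta|$.

For $n,n'\in B$ we have $|\varphi_{n'}|^2\le2|\varphi_n|^2+4j\|\nabla\varphi\|_B^2$. Average this over the sites $n$ just found, then sum over $n'$ and $B$. This proves (2.3).

For $0\le r\le1$ we have $1-r\cos x\ge(1-\cos x)/2$. Also $\operatorname{Im}\mu=O(|\operatorname{Im}\tau|)$. So (2.2) implies $\operatorname{Re}W_n\ge\mu_cv_n/4-Cc_1|\theta|$ for $|n|\le M$. For small $c_1$, (2.3) then gives
$$\operatorname{Re}\langle\varphi,H_I\varphi\rangle\ge c\,\mathcal E(\varphi),$$
and the resolvent bounds follow.

For the last claim we use a Combes–Thomas weight [CT]. Let
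$$\psi_n=\alpha\sum_{0\le i<\min(|n|,M+1)}v_i,$$
where $\alpha>0$ is a small constant. Consider an edge $\{n,n'\}$ with $|n'|=|n|+1$. Replacing $H$ by $e^\psi He^{-\psi}$ changes the contribution of this edge to the real part of the form by at most
$$2(\cosh(\alpha v_n)-1)|\varphi_n\varphi_{n'}|\le C\alpha^2\big(v_n|\varphi_n|^2+|\varphi_{n'}-\varphi_n|^2\big).$$
For small $\alpha$, the conjugated operator therefore also has an inverse of norm at most $C/|\theta|$.

Summing the cosines gives $\psi_{M+1}\ge\alpha(M+1-\pi/|\theta|)\ge\alpha M/2$. Thus the even sequence $g=H^{-1}\delta_0$ satisfies $|g_{M+1}|\le C|\theta|^{-1}e^{-\alpha M/2}$. Its restriction to $[-M,M]$ solves
$$H_{[-M,M]}\,g=\delta_0+g_{M+1}(\delta_M+\delta_{-M}).$$
Apply $H_{[-M,M]}^{-1}$ and evaluate at $0$. ∎

## 3. An Airy approximation with exponentially small error

For a small complex parameter $t$, define
$$\ell(p)=\log\Big(1-\frac{2\cosh p-2}{\mu}\Big),\qquad S(p)=-tp-\int_0^p\ell=-tp+\frac{p^3}{3\mu}+O(p^5).$$
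We use the cubic normal form of Chester, Friedman and Ursell [CFU], in the several-parameter version of Levinson [Le]. It states that, near a point where $S'=S''=0\ne S'''$, a holomorphic family $S$ can be written as $w^3/3-\zeta w+\zeta_0$. Here $p\mapsto w$ is biholomorphic, and $w,\zeta,\zeta_0$ are holomorphic in the parameters, which for us are $(\beta,t)$. We normalise by $w'(0)=\mu^{-1/3}$ at $t=0$.

Since $S$ is odd, its two critical values are opposite, so $\zeta_0=0$. The function $\tilde w(p)=-w(-p)$ solves the same cubic equation as $w$, whence
$$(w-\tilde w)(w^2+w\tilde w+\tilde w^2-3\zeta)=0.$$
The second factor is not identically zero at $t=0$, so $w$ is odd. Thus
$$S=\frac{w^3}3-\zeta w,\qquad w=\mu^{-1/3}p\,\big(1+O(|t|+|p|^2)\big).$$
The critical points of $S$ are $\pm p_*(t)$, and the critical value $S(p_*)=-\frac23\zeta^{3/2}$ has $t$-derivative $-p_*$. So $\zeta$ is the holomorphic extension of the function in (1.2). Expanding (1.2) gives
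$$\zeta(t)=\mu^{1/3}\Big(t-\frac{\mu+6}{60}t^2+O(t^3)\Big).\tag{3.1}$$

**Lemma 6.** There is $\eta>0$ such that, for each integer $K\ge1$, there are holomorphic functions $a_P,b_P,a_Q,b_Q$ of $(\beta,t,h)$ on
$$|\beta-\beta_c|<\eta,\qquad|t|<\eta,\qquad|h|<\eta/K$$
with the following properties. All constants are independent of $K$.

(i) Each function is bounded and differs by $O(|h|)$ from its value at $h=0$. Its Taylor coefficients in $h$ of order less than $K$ do not depend on $K$.

(ii) At $h=0$ we have $b_P=a_Q=0$, the functions $a_P,b_Q$ are bounded away from zero, and $\nu a_P/b_Q=\Lambda(t)$.

(iii) Put $z=\zeta(t)h^{-2/3}$ and
$$P=h^{1/3}a_P\,\mathrm{Ai}(z)-h^{2/3}b_P\,\mathrm{Ai}'(z),\qquad Q=h^{1/3}a_Q\,\mathrm{Ai}(z)-h^{2/3}b_Q\,\mathrm{Ai}'(z).$$
Suppose that $h\neq0$ and
$$|\arg h|\le2\pi/3,\qquad|t|\le\eta\,(K|h|)^{2/3}.\tag{3.2}$$
Then there are an integer $N$ with $1\le N\le1/|h|$ and numbers $u_{-1},\dots,u_{N+1}$ such that each of the following is $O(e^{-K/5})$:
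$$u_0-P,\qquad u_{-1}-u_1-Q,\qquad u_N,\qquad u_{N+1},$$
$$-\Delta u_n+\mu(1-e^{-t-hn})u_n\qquad(0\le n\le N).$$

*Proof.* We decrease $\eta$ finitely many times. The constants $C$ in this proof do not depend on $\eta$.

*Step 1: the transformed equation.* With $B_{2j}$ the Bernoulli numbers, put
$$E(p)=\sum_{j=1}^K\frac{B_{2j}}{(2j)!}h^{2j-1}\ell^{(2j-1)}(p),\qquad \Phi(p)=\exp\Big(\frac{S(p)}h-\frac{\ell(p)}2-E(p)\Big).$$
On a fixed disc about $0$ we have $|\ell^{(j)}|\le(Cj)^j$. Also $|B_{2j}|\le(2j)!$ and $K|h|<\eta$. Hence $E=O(|h|)$. The Euler–Maclaurin formula on the segment $[p-h,p]$ reads
$$\frac{\ell(p)+\ell(p-h)}2=\frac1h\int_{p-h}^p\ell+E(p)-E(p-h)+O\big((CK|h|)^{2K}\big).$$
Therefore
$$e^{-t}\Phi(p-h)=e^{\ell(p)}\Phi(p)\big(1+O(e^{-2K})\big).\tag{3.3}$$

*Step 2: the approximate solution.* Assume (3.2). Let $\mathcal C$ be the segment
$$p=(\mu Kh)^{1/3}(1+ir),\qquad -2\le r\le2.$$
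Put $N_0=K|\mu Kh|^{-1/3}$, $N=\lfloor N_0\rfloor$ and
$$u_n=\frac1{2\pi i}\int_{\mathcal C}e^{-np}\Phi(p)\,dp.$$
For small $\eta$ we have $1\le N\le1/|h|$, and $\alpha=\frac13\arg(\mu h)$ satisfies $|\alpha|\le\pi/4$. On $\mathcal C$,
$$S(p)/h=K(1+ir)^3/3+O(\eta^{2/3}K).$$
So for $n=\lambda N_0$ with $0\le\lambda\le1$,
$$\log|e^{-np}\Phi(p)|\le K\Big[\frac13-r^2-\lambda(\cos\alpha-r\sin\alpha)+\frac1{100}\Big]+C.\tag{3.4}$$
Changing $n$ by at most $1$, or $p$ by $O(|h|)$, changes the left side by $O(1)$. The bracket in (3.4) satisfies three bounds:

- It is always at most $1/2$.
- It is at most $-2$ when $r=\pm2$.
- It is at most $\frac13-\frac1{\sqrt2}+\frac18+\frac1{100}<-\frac15$ when $\lambda=1$.

The third bound controls $u_N$ and $u_{N+1}$. Since $2+\mu-2\cosh p=\mu e^{\ell(p)}$, the last expression in (iii) equals
$$\frac\mu{2\pi i}\Big[\int_{\mathcal C}e^{-np}e^{\ell(p)}\Phi(p)\,dp-\int_{\mathcal C+h}e^{-np}e^{-t}\Phi(p-h)\,dp\Big].$$
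By the second bound, moving $\mathcal C+h$ to $\mathcal C$ costs $O(e^{-2K})$. By the first bound and (3.3), what remains is $O(e^{-K})$.

*Step 3: reduction to Airy functions.* We apply Bleistein's integration by parts [Bl] $K$ times. In the variable $w$, both $u_0$ and $u_{-1}-u_1$ have the form
$$I[g]=\frac1{2\pi i}\int_{w(\mathcal C)}e^{(w^3/3-\zeta w)/h}g(w)\,dw,$$
with respective amplitudes
$$g_P=e^{-\ell/2-E}\,\frac{dp}{dw},\qquad g_Q=2\sinh(p)\,g_P.$$
On the whole parameter domain of the lemma, these are holomorphic and bounded in a fixed disc $|w|\le w_0$. Write
$$g=a[g]+b[g]\,w+(w^2-\zeta)\hat g,\qquad \mathcal Tg=-\hat g\,',$$
where $a[g]+b[g]w$ interpolates $g$ at $\pm\sqrt\zeta$.

Let $\|\cdot\|_r$ be the supremum norm on $|w|\le r$. For $r\in[w_0/2,w_0]$, Cauchy's estimates and the maximum principle bound $|a[g]|$, $|b[g]|$ and $\|\hat g\|_r$ by $C\|g\|_r$. Hence $\|\mathcal Tg\|_{r'}\le C\|g\|_r/(r-r')$ for $r'<r$. Using $j$ equal decrements of the radius, we get
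$$\|\mathcal T^jg\|_{w_0/2}\le(Cj)^j\|g\|_{w_0}.\tag{3.5}$$
Define
$$a_P=\sum_{j<K}h^ja[\mathcal T^jg_P],\qquad b_P=\sum_{j<K}h^jb[\mathcal T^jg_P],$$
and define $a_Q,b_Q$ from $g_Q$ in the same way. Property (i) follows from these definitions, (3.5) and $E=O(|h|)$.

At $h=0$, $g_P$ is even and $g_Q$ is odd. So $b_P=a_Q=0$, while $a_P=g_P(\sqrt\zeta)$ and $b_Q=2a_P\sinh(p_*)/\sqrt\zeta$. At $t=0$ these last two equal $\mu^{1/3}$ and $2\mu^{2/3}$. This proves (ii).

Under (3.2), integration by parts gives
$$I[g]=a[g]I[1]+b[g]I[w]+hI[\mathcal Tg]+\text{endpoint terms}.$$
Iterate this $K$ times. By (3.4) and (3.5), the endpoint terms sum to $O(e^{-2K})$, and the remaining integral is $O((C\eta)^Ke^{K/2})=O(e^{-K})$.

Finally substitute $w=h^{1/3}v$. The endpoints become $v_\pm=K^{1/3}(1\pm2i)(1+O(\eta^{2/3}))$, and $|z|\le C\eta K^{2/3}$. On the rays $v=xv_\pm$, $x\ge1$, we have $\operatorname{Re}(v^3/3-zv)\le-2Kx^3$. Adding these rays produces the Airy contour. So, up to $O(e^{-K})$,
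$$I[1]=h^{1/3}\mathrm{Ai}(z),\qquad I[w]=-h^{2/3}\mathrm{Ai}'(z).\qquad∎$$

**From now on $t=\tau+h$**, and $\zeta,\Lambda,p_*$ without an argument are evaluated at $\tau$. Thus
$$z=\zeta h^{-2/3}+O(|h|^{1/3}).\tag{3.6}$$
Let $\Sigma_r=\{|z|\le r\}\cup\{|\arg z|\le3\pi/4\}$. The zeros of $\mathrm{Ai}$ lie in $(-\infty,-2.3)$, and the only zero of $\mathrm{Ai}'$ in $\Sigma_2$ is the simple zero $-\omega$. By the Airy asymptotics, $F$ is bounded on $\Sigma_1$, and on $\Sigma_2$ we have
$$|\mathrm{Ai}(z)|\ge ce^{-|z|^{3/2}},\qquad|1/F(z)|\le C(1+|z|)^{1/2}.$$
In particular $h^{1/3}/F(z)$ is bounded when $z\in\Sigma_2$. For such $z$, small $h$ and $|\arg h|\le\pi$, parts (i) and (ii) give
$$\frac QP=\frac{a_Q+h^{1/3}b_Q/F(z)}{a_P+h^{1/3}b_P/F(z)}=\frac\nu\Lambda h^{1/3}\Big(\frac1{F(z)}+O(|h|^{2/3})\Big).\tag{3.7}$$

Our approximation to $G$ is $\mathcal G=\nu P/Q$. By (3.6) and (3.7), for small $h$ it is holomorphic in each of the following two situations, with the stated estimate:
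$$|\mathcal G|\le C|h|^{-1/3}\qquad\text{if }z\in\Sigma_1,\tag{3.8}$$
$$\mathcal G=\Lambda h^{-1/3}F(\zeta h^{-2/3})+O(1)\qquad\text{if }|z|\le\tfrac32\text{ and }|z+\omega|\ge c.\tag{3.9}$$

**Lemma 7.** Let $h$ be small with $K|h|<\eta$, and assume (3.2) and $z\in\Sigma_2$. Let $1/|h|\le M\le\infty$, and suppose that $H_{[1,M]}$ is bounded and invertible. Then
$$|D_M-Q/P|\le C\big(1+\|H_{[1,M]}^{-1}\|\big)|h|^{-2}e^{-K/10}.$$

*Proof.* The vector $H_{[1,M]}(u\mathbf 1_{[1,N]})-u_0\delta_1$ has at most $N+1$ nonzero entries, each $O(e^{-K/5})$. Hence
$$u_1=H_{[1,M]}^{-1}(1,1)\,u_0+O\big(\|H_{[1,M]}^{-1}\|\,|h|^{-1}e^{-K/5}\big).$$
The equation at $n=0$ says that $(2+W_0)u_0=u_{-1}+u_1+O(e^{-K/5})$. Combining the two gives
$$|D_MP-Q|\le C\big(1+\|H_{[1,M]}^{-1}\|\big)|h|^{-1}e^{-K/5}.$$
Now divide by $P$. We have $|P|\ge c|h|^{1/3}e^{-|z|^{3/2}}$, and (3.2) gives $|z|^{3/2}\le K/10$ for small $\eta$. ∎

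## 4. Proof of Theorem 1

Consider small $h\ne0$ with
$$|h|^2\le\operatorname{Re}h,\qquad|\mu^{1/3}\tau|\le1.1\,(\operatorname{Re}h)^{2/3}.\tag{4.1}$$
Then $|z|\le1.2$. Lemmas 4 and 7, with $K=\lfloor|h|^{-1/2}\rfloor$, give
$$D=Q/P+O\big(e^{-c|h|^{-1/2}}\big).\tag{4.2}$$
Fix $J$. In the middle expression of (3.7), replace the four coefficients by their Taylor polynomials in $h$ of degree $2J$, at fixed $t$. For small $h$ these polynomials do not depend on $K$. By Cauchy's estimate on the disc of radius $\eta/K$, the error is $O((K|h|)^{2J})=O(|h|^J)$.

**The expansion.** Put
$$\beta=\beta_c-\xi^2,\qquad h=\gamma\xi^3,\qquad|\gamma/\gamma_0-1|\le1/25,$$
where $\gamma_0=(\kappa_1/\omega)^{3/2}$. Since $\omega\,(0.95)^{-2/3}<1.06$, condition (4.1) holds for small $\xi$ in a narrow sector about the positive axis.

By (3.1), $z$ extends holomorphically in $(\xi,\gamma)$ to $\xi=0$, where it equals $-\kappa_1\gamma^{-2/3}$. As $J$ was arbitrary, we obtain a complete asymptotic expansion, uniform in $\gamma$ and with holomorphic coefficients:
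$$\xi^{-1}D\sim\sum_{j\ge0}D^{(j)}(\gamma)\,\xi^j,\qquad D^{(0)}(\gamma)=\frac{2\mu_c^{1/3}\gamma^{1/3}}{F(-\kappa_1\gamma^{-2/3})}.\tag{4.3}$$
The only zero of $D^{(0)}$ in the disc is $\gamma_0$, and it is simple. By Rouché's theorem, $D$ has exactly one zero $\gamma(\xi)$ in the disc, and
$$\gamma(\xi)=\frac1{2\pi i}\oint_{|\gamma/\gamma_0-1|=1/30}\gamma\,\frac{\partial_\gamma D}{D}\,d\gamma.$$
Inserting (4.3) shows that $\gamma(\xi)$ is holomorphic in the sector and has a complete expansion $\sum\gamma_j\xi^j$ there. Cauchy's estimates in a smaller sector justify termwise differentiation.

**Identification with $f$.** Let $\xi>0$. By uniqueness, $h_*=\gamma(\xi)\xi^3$ is real. By Lemma 4, $D$ is holomorphic on $\operatorname{Re}h>0.95h_*$. On the real part of this region, $H_{[1,\infty)}$ is positive and increasing in $h$, so $D$ is strictly increasing.

Thus $G=\nu/D$ has a pole at $h_*$ and is regular on $(h_*,\infty)$. Since $Z_L>0$, Pringsheim's theorem gives $f(\beta)=h_*$.

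**The coefficients.** At $t=0$ we have
$$\mu^{1/3}w=p+\frac15\Big(\frac1{12}+\frac1{2\mu}\Big)p^3+O(p^5).$$
At $t=h=0$, the amplitude $g_Q$ is the $w$-derivative of
$$2\mu(1-e^{\ell/2})=p^2+\Big(\frac1{12}+\frac1{4\mu}\Big)p^4+O(p^6)=\mu^{2/3}w^2+\frac{\mu^{1/3}(\mu+1)}{20}w^4+O(w^6).$$
When $t=0$ we have $a[g_Q]=g_Q(0)=0$ for all $h$, and $a[\mathcal Tg]$ is minus the coefficient of $w^3$ in $g$. So at $t=h=0$,
$$b_Q=2\mu^{2/3},\qquad\partial_ha_Q=-\tfrac15\mu^{1/3}(\mu+1).$$
Write $h=f=\sqrt\mu\,Y^3$, so that $t=O(Y^2)$. The equation $D=0$ becomes
$$1/F(z)=\frac{\mu+1}{10}Y^2+O(Y^4).$$
Since $(1/F)'(-\omega)=\omega$, this gives
$$z=-\omega+\frac{\mu+1}{10\omega}Y^2+O(Y^4).$$
By (3.1), $zY^2=t-\frac{\mu+6}{60}t^2+O(t^3)$. Hence $t=-\omega Y^2+\chi Y^4+O(Y^6)$. Recalling that $t=\tau+f$, we find
$$T^2=Y^2\Big(1+\frac{\sqrt\mu}\omega Y-\frac\chi\omega Y^2+O(Y^4)\Big).$$
By Lagrange inversion, for $3\le n\le6$ the coefficient of $T^n$ in $Y^3$ is
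$$\frac3n\,[Y^{n-3}]\Big(1+\frac{\sqrt\mu}\omega Y-\frac\chi\omega Y^2\Big)^{-n/2}.$$
This gives (1.1) and completes the proof of Theorem 1. ∎

Let $R=\nu/\partial_hD(f)$ be the residue of $G$ at $f$. Equation (7.4) below confirms that $R=\lim Z_Le^{-fL}$. From (4.3),
$$R=\frac{3A_c}{2\omega^2}f^{2/3}\big(1+O(\xi)\big).$$
Together with Theorem 1 and (1.2), this proves (1.3) and the continuity of $A$ and $\kappa$. For $\beta<\beta_c$ it also gives
$$A=\Lambda+O(|\tau|^{1/2}),\qquad\kappa=\zeta\big(1+O(|\tau|^{1/2})\big),\qquad R\asymp|\tau|.\tag{4.4}$$

## 5. The scaling function

Let $\mathcal H_r$ be the Hankel contour that comes from $-\infty$ below the negative axis, follows the circle of radius $r$ counterclockwise, and returns above the axis. Termwise use of Hankel's formula for $1/\Gamma$ gives
$$\Psi(k)=\frac1{2\pi i}\int_{\mathcal H_r}e^uu^{-1/3}F(ku^{-2/3})\,du\qquad\text{for }r>(|k|/\omega)^{3/2}.\tag{5.1}$$
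Put $\mathsf A_\pm=\mathrm{Ai}\pm i\,\mathrm{Bi}$ and $\Upsilon=\mathrm{Ai}'^2+\mathrm{Bi}'^2$. For $h=se^{\pm i\pi}$ and $z=Xe^{\mp2\pi i/3}$, the Airy connection and Wronskian formulas read
$$h^{1/3}\mathrm{Ai}(z)=\tfrac12s^{1/3}\mathsf A_\pm(X),\qquad h^{2/3}\mathrm{Ai}'(z)=-\tfrac12s^{2/3}\mathsf A_\pm'(X),\qquad\mathsf A_-\mathsf A_+'-\mathsf A_-'\mathsf A_+=\frac{2i}\pi.\tag{5.2}$$
On $[-1,\infty)$, the function $\Upsilon$ is bounded away from zero and $(\log\Upsilon)''$ is bounded. Moreover,
$$\Upsilon(X)\sim\frac{\sqrt X}\pi e^{\frac43X^{3/2}}\quad(X\to\infty),\qquad(\log\Upsilon)'(X)=2\sqrt X+O\Big(\frac1{1+X}\Big)\quad(X\ge0).\tag{5.3}$$

**Lemma 8.** The function $\Psi$ is entire of order $3/2$ and positive on $\mathbb R$.

(a) For $k\ge0$,
$$\Psi(k)=\frac1{\pi^2}\int_0^\infty\frac{e^{-s}s^{-1/3}}{\Upsilon(ks^{-2/3})}\,ds.$$
As $k\to+\infty$,
$$\Psi(k)\sim(4/3)^{1/4}\pi^{-1/2}k^{-1/8}\exp\big(-4k^{3/4}/\sqrt3\big).$$

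(b) For $k<0$, put $u_1=(|k|/\omega)^{3/2}$. Then
$$\Psi(k)=\frac{3u_1^{2/3}}{2\omega^2}e^{u_1}+\frac1{2\pi i}\int_{\mathcal H_{0.95u_1}}e^uu^{-1/3}F(ku^{-2/3})\,du.$$
The integral is $O(1+u_1^{2/3}e^{0.95u_1})$, and $\Psi(k)\ge ce^{u_1}$.

*Proof.* The order follows from $\limsup|F_j|^{1/j}=1/\omega$ and Stirling's formula.

(a) Here $ku^{-2/3}\in\Sigma_1$ throughout the cut plane. So we may let $r\to0$ in (5.1), and (5.2) gives the integral formula and positivity. As $k\to\infty$, the range $s>k$ contributes $O(e^{-k})$. On the rest, (5.3) applies uniformly. With $x=\frac43k^{3/2}$, Laplace's method gives
$$\Psi(k)\sim\frac1{\pi\sqrt k}\int_0^\infty e^{-s-x/s}\,ds\sim\frac{x^{1/4}e^{-2\sqrt x}}{\sqrt{\pi k}}.$$

(b) Shrinking the circle in (5.1) to radius $0.95u_1$ crosses only the pole $u_1$. Its residue follows from $(1/F)'(-\omega)=\omega$. On the new contour, $ku^{-2/3}$ stays in a fixed compact set containing no pole of $F$, which bounds the integral.

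The function $\tilde F(z)=F(-z)$ satisfies $\tilde F'=1+z\tilde F^2$ and $\tilde F(0)>0$. So its Taylor coefficients are positive, and $\Psi(k)\ge\Psi(0)>0$ for $k<0$. This gives the lower bound for bounded $u_1$. For large $u_1$ the residue dominates. ∎

## 6. Reduction to a small contour

We treat two ranges together:

- **(I)** $\beta$ is real and $0\le\tau\le\tau_0$.
- **(II)** $\beta$ is complex and $|\tau|\le L^{-1/2}$.

The small constants $\delta,\delta',\tau_0$ will be chosen in that order. Set
$$M=\big\lfloor\delta\max(L^{1/3},\sqrt{|\tau|L})\big\rfloor,\quad K=\Big\lfloor\frac{\eta M}{10}\Big\rfloor,\quad\theta_1=\frac{2\pi}M,\quad s_1=\frac ML,\quad\rho=\delta's_1.$$
Let $\mathcal B$ be the boundary of the rectangle $[-s_1,\rho]\times[-\theta_1,\theta_1]$, traversed counterclockwise from $s_1e^{-i\pi}$ to $s_1e^{i\pi}$. Since $M\le\sqrt L$, the rectangle lies in $|h|\le7/M<\eta/K$. We define $\mathcal G$ using this $K$.

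**Proposition 9.** Uniformly in (I) and (II), for large $L$,
$$Z_L=\frac1{2\pi i}\int_{\mathcal B}\mathcal G(h)e^{hL}\,dh+O(e^{-cM}).$$

*Proof.* We have $|Z_L(\beta)|\le Z_L(\operatorname{Re}\beta)$, and $Z_L$ is nonincreasing in real $\beta$ because $m(l)\le L$. By Theorem 1, $f(\operatorname{Re}\beta)\le CL^{-3/4}<\rho$. Hence
$$Z_L=\frac1{2\pi i}\int_{\rho-i\pi}^{\rho+i\pi}G(h)e^{hL}\,dh.$$
Lemma 4 applies on $\operatorname{Re}h\ge\rho$, so $G=\nu/D$ on this line.

*The part $|\operatorname{Im}h|\ge\theta_1$.* We check (2.2) for $-s_1\le\operatorname{Re}h\le\rho$. For $n\le M$ we have $(n+1)\operatorname{Re}h\ge-2M^2/L$. There are two cases.

- If $L^{1/3}\ge\sqrt{|\tau|L}$, then $2M^2/L\le2\delta^3/M$. Both $|\operatorname{Im}\tau|$ and $-\operatorname{Re}\tau$ are at most $L^{-1/2}=o(\theta_1)$.
- Otherwise we are in (I), and $2M^2/L\le2\delta^2\tau$.

In both cases (2.2) holds when $\delta$ is small. On $\operatorname{Re}h=\rho$ it holds for all $n\ge0$.

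By Lemma 5, replacing $G$ by $\nu/D_M$ on this part of the line costs $O(M^2e^{-cM+\delta'M})$. The function $\nu/D_M$ is $2\pi i$-periodic. By the same lemma, it is holomorphic and $O(M)$ on
$$-s_1\le\operatorname{Re}h\le\rho,\qquad\theta_1\le\operatorname{Im}h\le2\pi-\theta_1.$$
Move this part of the contour to $\operatorname{Re}h=-s_1$, where it contributes $O(Me^{-M})$. We are left with the integral of $\nu e^{hL}/D$ over the right side of $\mathcal B$, and of $\nu e^{hL}/D_M$ over its two horizontal sides.

*Replacement by $\mathcal G$.* By (3.6), $z\in\Sigma_1$ on all of $\mathcal B$. Indeed, in (I) the point $\zeta h^{-2/3}$ lies in the sector $|\arg|\le2\pi/3$, and in (II) it tends to $0$.

On the three sides just mentioned, $|\arg h|\le2\pi/3$ and $K|h|\ge K\rho\ge c'|\tau|$, where $c'$ depends on $\eta,\delta,\delta'$. Therefore
$$\frac{|t|}{(K|h|)^{2/3}}\le c'^{-2/3}|\tau|^{1/3}+o(1),$$
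and (3.2) holds when $\tau_0$ is small.

Apply Lemma 7. The resolvent is bounded by Lemma 4 on the right side, and by Lemma 5 on the horizontal sides, where $M\ge1/|h|$. In view of (3.8), replacing $\nu/D$ and $\nu/D_M$ by $\mathcal G$ costs $O(L^Ce^{-K/10+\delta'M})$. By (3.8) again, adding the left side of $\mathcal B$ costs $O(Le^{-M})$.

The rates in $e^{-cM}$ and $e^{-K/10}$ do not depend on $\delta'$, so we can choose $\delta'$ smaller than half of each. Powers of $L$ are absorbed because $M\ge\lfloor\delta L^{1/3}\rfloor$. ∎

## 7. Proofs of Theorems 2 and 3

By continuity and positivity, it suffices to prove Theorem 2 for large $L$. We split the interval into four ranges. Whenever we extend a contour from $-s_1$ to $-\infty$ below, the cost is $O(e^{-cM})$.

### 7.1 The window $|\tau|\le C_0L^{-2/3}$

Here $\beta$ may be complex and $C_0$ is any fixed constant. Choose $r$ so large that $|z|\le1$ for $r/L\le|h|\le7/M$. Deform $\mathcal B$ to $\mathcal H_{r/L}$ truncated at $-s_1$. On this contour $\int|e^{hL}||dh|=O(1/L)$. So (3.9) and (5.1) give
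$$Z_L=\Lambda L^{-2/3}\Psi(\zeta L^{2/3})+O(L^{-1}).\tag{7.1}$$
With (3.1), this proves the formula in Theorem 3. The convergence of zeros follows from Hurwitz's theorem. An entire function of non-integer order has infinitely many zeros, and $\Psi>0$ on $\mathbb R$. This proves Theorem 3.

For real $\beta$ in the window, (1.3) gives $A=\Lambda+O(L^{-1/3})$ and $\kappa L^{2/3}=\zeta L^{2/3}+O(L^{-1/3})$. So (7.1) also proves Theorem 2 in this range.

### 7.2 The collapsed side $0\le\tau\le\tau_0$

By (3.6), $z\in\Sigma_1$ throughout the cut rectangle. By (3.8), we may collapse $\mathcal B$ onto the two sides of $[-s_1,0]$.

Use subscripts $\pm$ for values at $h=se^{\pm i\pi}$, and put $X=\zeta(\tau-s)s^{-2/3}$. For large $L$ we have $X\ge-1$. The four coefficients of Lemma 6 are single-valued in $h$, so (5.2) gives the exact identity
$$P_-Q_+-P_+Q_-=\frac{is}{2\pi}(a_Pb_Q-a_Qb_P).$$
Since $a_Q=O(s)$ and $F$ is bounded on $\Sigma_1$, we also have
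$$Q_+Q_-=\tfrac14s^{4/3}b_Q^2\,\Upsilon(X)\big(1+O(s^{2/3})\big).$$
The quotient gives $\mathcal G_--\mathcal G_+$ with a small relative error. Hence
$$Z_L=\frac\Lambda{\pi^2}\int_0^{s_1}\frac{e^{-sL}s^{-1/3}}{\Upsilon(X)}\big(1+O(s^{2/3})\big)\,ds+O(e^{-cM}).\tag{7.2}$$

Put $X_0=\zeta s^{-2/3}$. Then $X=X_0-\zeta'(\tau)s^{1/3}+O(s^{4/3})$, and $\sqrt\zeta\,\zeta'(\tau)=p_*$ by (1.2). Taylor's formula and (5.3) give
$$\frac1{\Upsilon(X)}=\frac{e^{2p_*}}{\Upsilon(X_0)}\big(1+O(\epsilon(s))\big),\qquad\epsilon(s)=s^{2/3}+\min(s^{1/3},s/\zeta).\tag{7.3}$$
Let $k=\zeta L^{2/3}$. Insert (7.3) in (7.2) and extend the integral to $(0,\infty)$. By Lemma 8(a), the main term is exactly $AL^{-2/3}\Psi(k)$.

The relative error coming from $\epsilon$ is at most a constant times the mean of $\epsilon(s)$ under the probability density proportional to $e^{-sL}s^{-1/3}/\Upsilon(X_0)$. Lemma 8(a) gives $\Psi(k)\ge ce^{-Ck^{3/4}}$. So $u=sL$ has density at most $Ce^{Ck^{3/4}}e^{-u}u^{-1/3}$, and the mean $\bar s$ of $s$ satisfies
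$$\bar s\le C(1+k^{3/4})/L\le CL^{-1/2}.$$
As $\epsilon$ is concave, its mean is at most $\epsilon(\bar s)$. This is $O(L^{-1/3})$, because:

- In all cases $\bar s^{2/3}\le CL^{-1/3}$.
- If $k\le1$, then $\bar s^{1/3}\le CL^{-1/3}$.
- If $k\ge1$, then $\bar s/\zeta\le Ck^{-1/4}L^{-1/3}$.

Finally, $k^{3/4}\le C\tau^{3/4}\sqrt L\le C\tau_0^{1/4}M$. The main term is therefore at least $cL^{-2/3}\exp(-C\tau_0^{1/4}M)$. Decreasing $\tau_0$ does not affect the constant $c$ of Proposition 9. So for small $\tau_0$, the additive error $O(e^{-cM})$ in (7.2) is also $O(L^{-1/3})$ relative to the main term.

### 7.3 The range $L^{-2/3}\le-\tau\le L^{-1/2}$

Here $c/L\le f\le CL^{-3/4}$, so $f=o(\rho)$ and $fL=o(M)$. For $|h|\ge0.95f$ we have $|\tau|^{1/2}\le C|h|^{1/3}$. Thus (3.6) and (4.4) give
$$z=-\omega(f/h)^{2/3}+O(|h|^{1/3}),\qquad\Lambda=A+O(|h|^{1/3}).$$
Let $\mathcal O$ be the disc $|h-f|<f/50$. Estimate (3.9) applies on the part of the cut rectangle with $|h|\ge0.95f$ and $h\notin\mathcal O$. There $\mathcal G$ is holomorphic and
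$$\mathcal G=Ah^{-1/3}F(\kappa h^{-2/3})+O(1).$$
Deform $\mathcal B$ into $\partial\mathcal O$ together with $\mathcal H_{0.95f}$ truncated at $-s_1$.

On $\partial\mathcal O$ we have $|t|\le C|h|^{2/3}$, so Lemmas 4 and 7 apply with the $K$ of Section 6. They give $\mathcal G=G+O(e^{-cM})$. By Section 4, $f$ is the only pole of $G$ in $\mathcal O$. This circle therefore contributes $Re^{fL}+O(e^{-cM})$.

Now apply Lemma 8(b) with $k=\kappa L^{2/3}$, so that $u_1=fL$. By the definition of $A$, the residue term of $AL^{-2/3}\Psi(k)$ is also exactly $Re^{fL}$. Subtracting,
$$\big|Z_L-AL^{-2/3}\Psi(k)\big|\le C\int_{\mathcal H_{0.95f}}|e^{hL}||dh|+Ce^{-cM}\le C\big(L^{-1}+fe^{0.95fL}\big)\le CL^{-1}e^{fL}.$$
Since $\Psi(k)\ge ce^{fL}$, the relative error is $O(L^{-1/3})$.

### 7.4 The range $L^{-1/2}\le-\tau\le\tau_0$

Consider the region $0.95f\le\operatorname{Re}h\le2f$, $|\operatorname{Im}h|\le\pi$.

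Where $|\operatorname{Im}h|\ge|\tau|/c_1$, Lemma 5 with $M=\infty$ shows that $G$ is holomorphic and $O(1/|\tau|)$.

Where $|\operatorname{Im}h|\le|\tau|/c_1$, condition (4.1) holds for small $\tau_0$. Outside $\mathcal O$, the point $z$ stays away from $-\omega$ as in Section 7.3. So (4.2) and (3.7) give $|G|\le C|h|^{-1/3}\le C/|\tau|$ there. Inside $\mathcal O$, the only pole is $f$.

Moving the Cauchy integral for $Z_L$ from $\operatorname{Re}h=2f$ to $\operatorname{Re}h=0.95f$ therefore gives
$$Z_L=Re^{fL}+O\big(|\tau|^{-1}e^{0.95fL}\big)=Re^{fL}\Big(1+O\big(Le^{-cL^{1/4}}\big)\Big).\tag{7.4}$$
Here we used $R\asymp|\tau|$ and $fL\ge cL^{1/4}$. By Lemma 8(b), $AL^{-2/3}\Psi(\kappa L^{2/3})$ satisfies the same estimate.

The four ranges cover $|\tau|\le\tau_0$. This proves Theorem 2. ∎
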